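# Yaglom limit for the Langevin process on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limiting conditional distribution (Yaglom limit) of the kinetic Langevin process on a half-line with an absorbing wall, under an arbitrary bounded Lipschitz force.

The existing quasi-stationary theory for this process rests on a spectral gap. There is no such gap even when the force is constant.

We prove that the Yaglom limit exists if and only if the potential grows with a uniformly positive average slope. The limit then holds in total variation and does not depend on the starting point. We also classify all quasi-stationary distributions, and characterise their domains of attraction among initial laws whose velocity has an exponential moment.

## 1. Introduction

Let $\{Z_t=(X_t,V_t):t\ge0\}$ be the kinetic Langevin process, with position $X_t$ and velocity $V_t$ satisfying
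$$dX_t=V_t\,dt,\qquad dV_t=(F(X_t)-V_t)\,dt+\sqrt2\,dW_t, \tag{1.1}$$
where $W$ is a standard Brownian motion. Any positive mass, friction and temperature can be reduced to (1.1) by scaling. We assume only that the force $F:\mathbb R\to\mathbb R$ is bounded and Lipschitz. The potential is $U(x)=-\int_0^xF(r)\,dr$.

Let $\tau(r)=\inf\{t\ge0:X_t=r\}$. The process starts in $D=(0,\infty)\times\mathbb R$ and is absorbed at time $\tau=\tau(0)$.

**Definition 1.1.** A probability measure $\nu$ on $D$ is the *Yaglom limit* from $z\in D$ if $\mathbb P_z(Z_t\in\cdot\mid\tau>t)\to\nu$ weakly as $t\to\infty$. It is a *quasi-stationary distribution* (QSD) if $\mathbb P_\nu(Z_t\in\cdot\mid\tau>t)=\nu$ for all $t\ge0$. A QSD satisfies $\mathbb P_\nu(\tau>t)=e^{-\lambda t}$ for some $\lambda$, called its *rate*.

We show that the existence of both objects is decided by the slope condition
$$\text{there is }L>0\text{ such that }U(x+L)\ge U(x)+1\text{ for all }x\ge0. \tag{S}$$
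Our main results, Theorems 4.7 and 4.8, are as follows.

- If (S) holds, there is $\lambda_*>0$ such that there is exactly one QSD for each rate in $(0,\lambda_*]$, and no other. The QSD with rate $\lambda_*$ is the Yaglom limit from every point. An initial law whose velocity has an exponential moment is attracted to the QSD with rate $\lambda$ exactly when its survival probability is $e^{-\lambda t+o(t)}$.
- If (S) fails, there is no QSD, and the conditioned process escapes to infinity.

For processes without inertia this subject is classical. The analysis of one-dimensional diffusions goes back to Mandl [13]; see [3] and Kolb and Steinsaltz [11]. For birth-and-death processes, van Doorn [4] described all QSDs. Kesten [8] proved the Yaglom limit for chains on the positive integers with bounded jumps, and Ferrari, Kesten, Martínez and Picco [5] related the existence of a QSD to an exponential moment of the absorption time. These results use self-adjointness or a discrete state space. The process (1.1) is a degenerate, non-reversible diffusion, and it can cross each level at any speed.

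The absorbing-wall problem for the Langevin process goes back to Wang and Uhlenbeck [16]. Marshall and Watson [14] computed first-passage quantities for a uniform force, and Bouin, Mischler and Mouhot [1] proved optimal decay rates in the half-space without a force. Lelièvre, Ramil and Reygner [12] established quasi-stationarity in domains that are bounded in position.

The closest earlier works are those of Guillin, Nectoux and Wu [6] and of Champagnat, Lelièvre, Ramil, Reygner and Villemonais [2]. They allow unbounded domains in any dimension, under Lyapunov conditions which make $e^{\lambda_*t}\mathbb P_z(\tau>t)$ converge to a positive limit. This conclusion is false for a particle falling under gravity (Example 1). To our knowledge, the existence of the Yaglom limit and the description of the QSDs have remained open for general bounded forces, including periodic ones.

Section 2 collects the properties of the transition kernel. Section 3 presents a splitting of this kernel and a ratio limit lemma. In Section 4 we apply them to prove the main theorems. We follow the constant force as a running example, and turn to non-constant forces in Section 5.

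## 2. The transition kernel

We write $z=(x,v)$, $z'=(x',v')$, $y=x+v$ and $\bar f(x,v)=f(x,-v)$. Put $M=\max\{1,\sup|F|\}$ and $W_t^*=\sup_{s\le t}|W_s|$. The letters $c,C$ denote positive constants. They may depend on the parameters and measures fixed in an argument, but not on times or positions.

Solving (1.1) gives
$$V_t=e^{-t}v+N_t,\qquad X_t=x+(1-e^{-t})v+\int_0^tN_s\,ds, \tag{2.1}$$
where $N_t=\int_0^te^{s-t}F(X_s)\,ds+O_t$ and $O_t=\sqrt2\int_0^te^{s-t}\,dW_s$. The variable $O_t$ is centred Gaussian with variance at most $1$, and
$$|N_t-O_t|\le M,\qquad |N_t|\le M+3W_t^*. \tag{2.2}$$
We set $\xi=M+3W_1^*$, which has all exponential moments. The process $Y=X+V$ satisfies
$$Y_t=y+\int_0^tF(X_s)\,ds+\sqrt2\,W_t,\qquad X_t=e^{-t}x+\int_0^te^{s-t}Y_s\,ds. \tag{2.3}$$

Let $P_tf(z)=\mathbb E_z[f(Z_t);\tau>t]$ and $P=P_1$. Let $H(z)=U(x)+v^2/2$ and $\pi(dz)=e^{-H(z)}dz$ on $D$. For integers $K\ge2$, define
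$$G_K=\{z:x\ge1/K,\ |v|\le K\}.$$

**Lemma 2.1.**

1. For all $f_1,f_2\ge0$, $\int f_1\,P_tf_2\,d\pi=\int\bar f_2\,P_t\bar f_1\,d\pi$.
2. Uniformly in $z$, we have $P(z,\Gamma)\le C\,\mathrm{Leb}(\Gamma)^{1/2}$ and $P(z,(0,\delta)\times\mathbb R)\le C\delta^{1/2}$.
3. The kernel $P$ has a density $p$ such that $p(z,z')\ge c_K>0$ whenever $z,z'\in G_K$ and $|x-x'|\le4K$.
4. The function $\mathbb P_z(\tau\le1)$ is bounded away from zero on bounded subsets of $D$.

**Proof.** Let $\mathbb Q_z$ be the law of the process with $dX=V\,dt$ and $dV=\sqrt2\,dW$. By Girsanov's theorem and Itô's formula, the density of $\mathbb P_z$ with respect to $\mathbb Q_z$ on $[0,t]$ is $e^{(H(Z_0)-H(Z_t))/2}\Phi_t$, where
$$\log\Phi_t=\frac t2+\frac12\big[F(X_s)V_s\big]_0^t-\frac12\int_0^tV_s\,dF(X_s)-\frac14\int_0^t\big(F(X_s)^2+V_s^2\big)ds. \tag{2.4}$$
The reversal $(X_s,V_s)\mapsto(X_{t-s},-V_{t-s})$ preserves the measure $\int_{\mathbb R^2}\mathbb Q_z\,dz$. It also preserves $\Phi_t$, the sum $H(Z_0)+H(Z_t)$, and $\min_{[0,t]}X$. This proves (1).

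On $[0,1]$, the density of $\mathbb P_z$ with respect to the law for $F=0$ has second moment at most $e^{M^2/2}$. Under the latter law, $Z_1$ is Gaussian with a nondegenerate covariance that does not depend on $z$. The Cauchy–Schwarz inequality gives (2).

For (3), choose a $C^2$ path $\phi\ge1/(2K)$ on $[0,1]$ such that $(\phi,\phi')$ goes from $z$ to $z'$ and $|\phi''|$ is bounded in terms of $K$ alone. Under $\mathbb Q_z$, the density of $Z_1$ at $z'$ is bounded below. Given $Z_1=z'$, the path $X$ is the cubic interpolant plus a centred Gaussian bridge whose law does not depend on $z,z'$. The difference between $\phi$ and this cubic has bounded Cameron–Martin norm for the bridge. Hence the event $\sup_{[0,1]}|V-\phi'|\le1/(4K)$ has conditional probability bounded below.

On this event $\tau>1$, and by (2.4) the Girsanov density is bounded below. This proves the bound for almost every $z'$. We choose the version of $p$ for which it holds everywhere.

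Finally, $X_1\le x+|v|+M+\int_0^1O_s\,ds$, which gives (4). ∎

For $j\ge1$, define the boxes and columns
$$B_j=(j-\tfrac12,j]\times[-1,1],\qquad\Delta_j=G_K\cap\{j-1<x\le j\}.$$
Let $m_j$ be Lebesgue measure on $B_j$, which is a probability measure. By Lemma 2.1(3) there is $\kappa\in(0,\frac12]$, independent of $K$, such that
$$p\ge\kappa\quad\text{on }B_i\times B_j\text{ whenever }|i-j|\le1. \tag{2.5}$$
With a constant depending on $K$, we also have
$$\mathrm{Leb}|_{\Delta_j}\le C\,m_jP,\qquad\mathbf 1_{\Delta_j}\le C\,P\mathbf 1_{B_j}. \tag{2.6}$$

**Example 1.** Let $F\equiv-g$ with $g>0$, so that (S) holds. A superscript $0$ will refer to $F\equiv0$. Girsanov's theorem gives
$$P_tf(z)=e^{-g^2t/4}\,e^{gy/2}\,\mathbb E_z^0\big[e^{-gY_t/2}f(Z_t);\tau>t\big]. \tag{2.7}$$

The function $u(z)=y+9-(v+2)e^{-y}$ is annihilated by the force-free generator $v\partial_x-v\partial_v+\partial_v^2$. It satisfies $u\ge|y|$ for $x\ge0$. Indeed, if $v\le-3$ then $u\ge y+9+e^{-y}$, and if $v>-3$ then $y>-3$ and $u\ge y+6$.

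Therefore $\mathbb E_z^0|Y_{t\wedge\tau}|\le u(z)$. The stopped Brownian motion $Y_{t\wedge\tau}$ thus converges, so $\tau<\infty$ almost surely under $\mathbb P^0_z$. Since $Y_\tau=V_\tau$, Fatou's lemma gives $\mathbb E_z^0|V_\tau|\le u(z)$. Define
$$h(z)=x+v-\mathbb E_z^0V_\tau=\lim_{t\to\infty}\mathbb E_z^0[Y_t;\tau>t]. \tag{2.8}$$
The Markov property gives $P_t^0h=h$. Since $V_\tau\le0$, and $Y_t\ge V_t$ before absorption, we have $\max\{y,0\}\le h\le2u$.

## 3. Approach

We will show that the conditioned laws are asymptotically invariant under $e^\lambda P$, that they are relatively compact, and that $e^\lambda P$ has only one invariant probability measure. All three steps use a splitting of $P$ into a bounded local part and a remainder that is small uniformly in the position.

For $a>0$ and a nonnegative kernel $Q$ on $D$, define the submultiplicative norm
$$\|Q\|_a=\sup_{z\in D}\int Q(z,dz')\,e^{a|x'-x|+2a|v'|-2a|v|}.$$
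Write $P=A+R$, where $A$ has density
$$\alpha(z,z')=\min\{p(z,z'),K\}\,\mathbf 1\{|v|\le K,\ z'\in G_K,\ |x'-x|\le K\}.$$

**Lemma 3.1.** For every $a>0$, we have $\|P\|_a<\infty$, and $\|R\|_a\to0$ as $K\to\infty$.

**Proof.** By (2.1) and (2.2),
$$a|X_1-x|+2a|V_1|-2a|v|\le3a\xi-a|v|/2.$$
This proves the first claim. By Cauchy–Schwarz, the integral defining $\|R\|_a$ is at most $Ce^{-a|v|/2}R(z,D)^{1/2}$, with $C$ independent of $K$. For $|v|>K/2$ this is at most $Ce^{-aK/4}$.

For $|v|\le K/2$, note that $\{z':p(z,z')>K\}$ has Lebesgue measure at most $1/K$. Lemma 2.1(2) then gives $R(z,D)\le\mathbb P(\xi>K/2)+CK^{-1/2}$. ∎

Put $w(z)=e^{2a|v|}$ and $\varphi_r(z)=e^{-a|x-r|}w(z)$. The definitions give
$$Qw\le\|Q\|_a\,w,\qquad Q\varphi_r\le\|Q\|_a\,\varphi_r,\qquad\alpha(z,z')\le C\varphi_{x'}(z)\mathbf 1_{G_K}(z'). \tag{3.1}$$

The next lemma uses the idea of Kingman and Orey [10], also used in [8], that holding steps smooth a chain in time. Our process can hold only in the boxes $B_j$, so we must first show that surviving paths hold often enough. We write $\|\cdot\|$ for the total variation norm.

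**Lemma 3.2.** Let $\mu$ be a probability measure with $\mu(w)<\infty$ for some $a>0$. Suppose that $s_n:=\mu P^n\mathbf 1=e^{-\lambda n+o(n)}$ for some $\lambda\ge0$. Then
$$\|e^\lambda\mu P^{n+1}-\mu P^n\|=o(s_n).$$

**Proof.** Define $J(z,\cdot)=\kappa e^{-\lambda}m_j$ for $z\in B_j$, and $J(z,\cdot)=0$ outside the boxes. Then $S=P-J$ is nonnegative by (2.5), and $J^2=\kappa e^{-\lambda}J$. We expand $P^n$ into words in $S$ and $J$.

*Step 1: words with few letters $J$ are negligible.* Let $\widetilde P=S+J/2$. The kernel $R'=P^4-A^4$ satisfies $\|R'\|_a\le4\|P\|_a^3\|R\|_a$. Fix $K$ so large that
$$2\max\{1,\|P\|_a\}^4\,\|R'\|_a^{1/2}\le e^{-4(\lambda+1)}.$$
For $z\in G_K$, the measure $A^3(z,\cdot)$ has density at most $K$ and is supported on $\{z'\in G_K:|x'-x|\le3K\}$. On this set the density of $PJP(z,\cdot)$ is bounded below, as we see by passing through $B_{\lceil x\rceil}$. Hence $P^2JP\ge APJP\ge2\vartheta A^4$ for some $\vartheta\in(0,1)$, and
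$$\widetilde P^4\le P^2\widetilde PP=P^4-\tfrac12P^2JP\le(1-\vartheta)A^4+R'.$$
Take the $n$th power, and separate the terms with at least $n/2$ factors $A^4$ from the others. This gives
$$\mu\widetilde P^{4n}\mathbf 1\le(1-\vartheta)^{n/2}s_{4n}+e^{-4(\lambda+1)n}\mu(w).$$
Thus $\mu\widetilde P^n\mathbf 1\le Ce^{-(\lambda+\beta)n}$ for some $\beta>0$. Fix $\varepsilon>0$ with $2^\varepsilon<e^\beta$. The words of length $n$ or $n+1$ with at most $\varepsilon n+1$ letters $J$ then have total mass at most
$$C\,2^{\varepsilon n}e^{-(\lambda+\beta)n}=o(s_n). \tag{3.2}$$

*Step 2: collapsing the runs of $J$.* For $k\ge1$ and $m\ge0$, set
$$\Lambda_{k,m}=e^{\lambda(k+m)}(1-\kappa)^{-k}\sum_Q\mu Q,$$
where $Q$ runs over the words with $m$ letters $S$ and $k$ letters $J$, no two letters $J$ being adjacent. Collapsing each run of $J$ to a single letter gives
$$e^{\lambda n}\mu P^n=e^{\lambda n}\mu S^n+\sum_{k,m}b_k(n-m)\,\Lambda_{k,m},\qquad b_k(\ell)=\binom{\ell-1}{k-1}\kappa^{\ell-k}(1-\kappa)^k, \tag{3.3}$$
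with $b_k(\ell)=0$ for $\ell<k$.

Here $b_k$ is the law of the time of the $k$th success in independent trials with success probability $1-\kappa\ge\frac12$. By Markov's inequality, $\sum_{\ell\le4k}b_k(\ell)\ge\frac12$. So (3.3) implies
$$\sum_{k+m\le n+1}\Lambda_{k,m}(D)\le2\sum_{n'\le4(n+1)}e^{\lambda n'}s_{n'}=e^{o(n)}. \tag{3.4}$$

*Step 3: comparing $n$ with $n+1$.* Fix $\delta\in(0,\kappa/2)$ and put $\ell=n-m$. Call $(k,m)$ regular if $\ell>\varepsilon n$ and $|k-(1-\kappa)\ell|\le\delta\ell$.

Consider (3.3) at $n$ and at $n+1$. By (3.2), the word without $J$ and the pairs with $\ell\le\varepsilon n$ contribute $o(e^{\lambda n}s_n)$. For the other non-regular pairs, Hoeffding's inequality gives $b_k(\ell)+b_k(\ell+1)\le Ce^{-\delta^2\varepsilon n}$. By (3.4) they also contribute $o(e^{\lambda n}s_n)$.

For regular pairs,
$$\frac{b_k(\ell+1)}{b_k(\ell)}=\frac{\kappa\ell}{\ell-k+1}=1+O(\delta)+o(1)$$
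uniformly. The result follows on letting $n\to\infty$ and then $\delta\to0$. ∎

## 4. Application of the splitting

### 4.1. The decay parameter and the slope condition

Let $\gamma_{ij}(n)=m_iP^n\mathbf 1_{B_j}$, which is positive for $n\ge1$. By (2.5),
$$\gamma_{ik}(n+n'+1)\ge\kappa\,\gamma_{ij}(n)\,\gamma_{jk}(n'). \tag{4.1}$$
As in Kingman [9], we apply Fekete's lemma to the supermultiplicative sequence $\kappa\gamma_{ii}(n-1)$. It shows that
$$\lambda_*=-\lim_{n\to\infty}\frac1n\log\gamma_{ii}(n)\in[0,\infty)$$
exists and that $\gamma_{ii}(n)\le\kappa^{-1}e^{-\lambda_*n}$. By (4.1), $\lambda_*$ does not depend on $i$.

Every initial law $\mu$ satisfies $\mu P\ge c\,m_1$ for some $c>0$, so
$$\mathbb P_\mu(\tau>t)\ge e^{-\lambda_*t+o(t)}. \tag{4.2}$$
Lemma 2.1(1) gives $e^{-U(i)}\gamma_{ij}(n)\le Ce^{-U(j)}\gamma_{ji}(n)$, while (4.1) gives $\gamma_{ij}(n)\gamma_{ji}(n)\le Ce^{-2\lambda_*n}$. Consequently,
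$$\gamma_{ij}(n)\le Ce^{(U(i)-U(j))/2}e^{-\lambda_*n}. \tag{4.3}$$

We now transfer this local bound to hitting times. For countable chains, the corresponding comparison of decay rates appears in Jacka and Roberts [7].

**Lemma 4.1.** For all $z\in D$, $0\le r<x$ and $n\ge0$,
$$\mathbb P_z(n<\tau(r)\le n+1)\le Ce^{2M|v|}\,e^{(U(x)-U(r))/2}\,e^{-\lambda_*n}.$$

**Proof.** Take $a=M$, and choose $K$ so that $\|R\|_a\le\eta:=e^{-\lambda_*}/2$. Reaching level $r$ from $z'$ within unit time requires $\xi\ge|x'-r|-|v'|$, which has probability at most $C\varphi_r(z')$. So it suffices to bound $P^n\varphi_r(z)$.

Decomposing at the first and last factors $A$, we have
$$P^n=R^n+\sum_{k+l=n-1}R^kAR^l+\sum_{k+m+l=n-2}R^kAP^mAR^l.$$
By (3.1), the first two terms contribute at most $C(n+1)\eta^n\varphi_r(z)$. This satisfies the required bound because $U$ is $M$-Lipschitz.

For the last sum, (3.1) and (2.6) give
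$$\delta_zR^kA\le C\eta^kw(z)\sum_ie^{-M|x-i|}\,m_iP,\qquad AR^l\varphi_r\le C\eta^l\sum_je^{-M|j-r|}\,P^2\mathbf 1_{B_j}.$$
By (4.3), the term with indices $k,m,l$ therefore contributes at most
$$C\eta^{k+l}w(z)\sum_{i,j}e^{-M|x-i|-M|j-r|}\gamma_{ij}(m+3)\le C\,2^{-k-l}w(z)\,e^{(U(x)-U(r))/2}e^{-\lambda_*n}.$$
Summing over $k$ and $l$ completes the proof. ∎

**Proposition 4.2.** The following are equivalent.

- (a) Condition (S) holds.
- (b) $\mathbb E_ze^{\lambda\tau}<\infty$ for some $z\in D$ and some $\lambda>0$.
- (c) $\lambda_*>0$, and $\tau<\infty$ almost surely from every point.

When they hold,
$$\mathbb P_z(\tau>t)\le Ce^{2M|v|+U(x)/2}e^{-\lambda_*t}\qquad(z\in D,\ t\ge0). \tag{4.4}$$

**Proof.** *(a) implies (b).* Condition (S) gives $\pi(D)<\infty$ and
$$e^{-U(j)}\le Ce^{-(j-i)/L}e^{-U(i)}\qquad(i\le j). \tag{4.5}$$
It suffices to show that $P$ has norm less than $1$ on $L^2(\pi)$, since $\int\mathbb P_z(\tau>n)\,\pi(dz)$ then decays exponentially.

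Let $\|f\|_2=1$ and $s=\|Pf\|_2$. Lemma 2.1(1) gives $\pi P\le\pi$, so
$$1-s^2\ge\int\mathrm{Var}_z\big(f(Z_1)\mathbf 1\{\tau>1\}\big)\,\pi(dz).$$
Let $f_j$ be the Lebesgue average of $f$ over $\Delta_j$, and put $f_0=0$. For $z\in B_j$, Lemma 2.1(3) bounds the variance below by
$$c\int_{\Delta_j}(f-f_j)^2\,dz'+c\,(f_j-f_{j-1})^2.$$
For $j=1$ we also use Lemma 2.1(4) here. By (4.5),
$$e^{-U(j)/2}|f_j|\le C\sum_{i=1}^je^{-(j-i)/(2L)}\,e^{-U(i)/2}|f_i-f_{i-1}|.$$
Young's convolution inequality now yields $\|f\mathbf 1_{G_K}\|_2^2\le C(1-s^2)$.

For the remainder, take $a=1$. Cauchy–Schwarz gives $(Rf)^2\le\|R\|_a\,w\,P(f^2/w)$. Integrating and using Lemma 2.1(1), we get $\|Rf\|_2^2\le\|R\|_a\|P\|_a$. Fix $K$ so that this is at most $1/4$. Since $|Af|\le P(|f|\mathbf 1_{G_K})$, we obtain
$$s\le C\sqrt{1-s^2}+\tfrac12.$$
Thus $s$ is bounded away from $1$, uniformly in $f$.

*(b) implies (c).* The bound (4.2) gives $\lambda_*>0$. Moreover,
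$$\mathbb P_z(\tau=\infty)=\int p(z,z')\,\mathbb P_{z'}(\tau=\infty)\,dz'. \tag{4.6}$$
Since $p>0$, this probability vanishes either everywhere or nowhere.

*(c) implies (a).* Summing Lemma 4.1 over $n$ gives
$$\mathbb P_z(\tau(r)>t)\le Ce^{2M|v|}e^{(U(x)-U(r))/2}e^{-\lambda_*t}.$$
The case $r=0$ is (4.4). Now take $v=0$ and $t=(x-r)/(2M)$. By (2.3), the left side is at least $\mathbb P(\sqrt2\,W_t^*<Mt)$, which exceeds $1/2$ once $x-r$ is large. Hence $U(x)-U(r)\ge\lambda_*(x-r)/M-C$ for such $x$ and $r$, which implies (S). ∎

**Example 1 (continued).** For $F\equiv0$, absorption is certain and (S) fails, so $\lambda_*^0=0$ by Proposition 4.2. For $F\equiv-g$, formula (2.7) then gives $\lambda_*=g^2/4$. It also gives
$$e^{\lambda_*t}\,\mathbb P_z(\tau>t)\le e^{gy/2}\,\mathbb E_z^0\big[e^{g|V_t|/2};\tau>t\big]\to0.$$
So the conclusions of [2, 6] do not hold in this example.

### 4.2. Uniqueness at each rate

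Call a probability measure $\nu$ on $D$ *$\lambda$-invariant* if $\nu P=e^{-\lambda}\nu$. Lemma 2.1(4) forces $\lambda>0$.

We impose no moment condition on $\nu$. We must therefore rule out mass that arrives from infinity at exponentially large speed.

**Lemma 4.3.** Let $\nu$ be $\lambda$-invariant. There is $\delta\in(0,\frac14)$ such that, for every compact $\Gamma\subset D$,
$$e^{\lambda n}\,\mathbb P_\nu\big(|V_0|>e^{(1-\delta)n},\ \tau>n,\ Z_n\in\Gamma\big)\to0.$$

**Proof.** Put
$$\varepsilon=\min\{1,\lambda/(8M)\},\qquad\delta=\varepsilon/(64M),\qquad t_0=(1-2\delta)n,$$
and let $n$ be large. We may discard the event $W_n^*>n^2$, whose probability is superexponentially small. If $v>e^{(1-\delta)n}$, then (2.1) and (2.2) show that $Z_n\notin\Gamma$. So let $v<-e^{(1-\delta)n}$.

The solution of (1.1) is a deterministic function of the continuous driving path. Let $\Omega_z$ be the set of driving paths on $[0,n]$ for which $W_n^*\le n^2$, $\tau>n$ and $Z_n\in\Gamma$. For a path in $\Omega_z$, let $Z^\pm$ be the solutions driven by $W\pm\psi$, where $\psi(t)=\varepsilon t/\sqrt2$. On $[0,n]$, (2.2) and (2.3) give
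$$|N_t|,\ |N_t^\pm|\le4n^2,\qquad|X_t^\pm-X_t|\le3Mn. \tag{4.7}$$

*Both perturbed paths survive until $t_0$.* On $[0,t_0+1]$ we have $V_t\le-e^{\delta n}/3$. Since $X_{t_0+1}>0$, it follows that $X_t\ge e^{\delta n}/3$ on $[0,t_0]$. By (4.7), $X^\pm>0$ on this interval.

*The path $Z^+$ survives much longer.* Insert the identity $1=(V_s-N_s)e^s/v$ under the integral sign. For $t\le t_0$ this gives
$$\int_0^tF(X_s)\,ds=-\int_0^t\frac{e^s}{v}\,dU(X_s)+O(n^2e^{-\delta n}),$$
and the same holds for $X^+$. Subtract the two formulas and integrate by parts, using $|U(X_s^+)-U(X_s)|\le3M^2n$. We find
$$Y_t^+-Y_t=\varepsilon t+o(1)\qquad\text{uniformly for }t\le t_0.$$
On $[t_0,n]$ this difference can decrease by at most $4M\delta n=\varepsilon n/16$. So it is at least $-1$ on $[0,n]$, and at least $\varepsilon n/2$ on $[t_0-1,n]$. By (2.3), $X_t^+-X_t\ge\varepsilon n/4$ on $[t_0,n]$.

Thus $Z^+$ survives until time $n$, with $X_n^+\ge\varepsilon n/4$. Since $\Gamma$ is compact, also $Y_n^+\ge\varepsilon n/4$. By (2.3), the process started from such a state survives as long as $Y$ stays positive. It therefore survives a further time $\varepsilon n/(8M)$ with probability at least $1/2$.

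*Conclusion.* In terms of Wiener measure, we have shown that
$$\mathbb P(\Omega_z+\psi)\le2\,\mathbb P_z\big(\tau>n+\varepsilon n/(8M)\big),\qquad\mathbb P(\Omega_z-\psi)\le\mathbb P_z(\tau>t_0).$$
The Cameron–Martin formula and Cauchy–Schwarz give
$$\mathbb P(\Omega_z)^2\le e^{\varepsilon^2n/2}\,\mathbb P(\Omega_z+\psi)\,\mathbb P(\Omega_z-\psi).$$
Take square roots and integrate against $\nu$. By Cauchy–Schwarz again, and since $\mathbb P_\nu(\tau>t)\le Ce^{-\lambda t}$,
$$\Big(e^{\lambda n}\int_{v<-e^{(1-\delta)n}}\mathbb P(\Omega_z)\,\nu(dz)\Big)^2\le C\exp\Big\{n\Big(\frac{\varepsilon^2}2-\frac{\lambda\varepsilon}{8M}+2\lambda\delta\Big)\Big\}\le Ce^{-\lambda\varepsilon n/(32M)}.\qquad∎$$

**Corollary 4.4.** Let $\nu$ be $\lambda$-invariant and let $a>0$. For all large $K$, we have $e^\lambda\|R\|_a\le\frac12$ and
$$\nu=e^\lambda\nu A\sum_{k\ge0}(e^\lambda R)^k. \tag{4.8}$$
In particular, the velocity has all exponential moments under $\nu$.

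**Proof.** Iterating $\nu=e^\lambda\nu A+e^\lambda\nu R$, it suffices to show that $e^{\lambda n}\nu R^n(\Gamma)\to0$ for compact $\Gamma$. Since $R\le P$, Lemma 4.3 handles the starting points with $|v|>e^{(1-\delta)n}$.

For the others, put $n'=\lceil(1-\delta)n\rceil$. Then $P^{n'}w(z)\le C$ by (2.1) and (2.2), and so
$$R^n\mathbf 1(z)\le P^{n'}R^{n-n'}w(z)\le C\|R\|_a^{\delta n-1}.$$
This suffices once $\|R\|_a^\delta<e^{-\lambda}$. Finally, $\nu(w)<\infty$ follows from (4.8) and (3.1), because $\nu A$ is supported on $G_K$. ∎

The next proof reduces uniqueness to a Liouville property for a time-reversed chain. As for the chains in [8], the point is that paths to infinity pass through common bottlenecks. Here the jumps are unbounded, so this needs an estimate.

**Proposition 4.5.** For each $\lambda$ there is at most one $\lambda$-invariant probability measure.

**Proof.** Let $\nu_1,\nu_2$ be $\lambda$-invariant. Put $\nu=(\nu_1+\nu_2)/2$ and $n_j=\nu(B_j)>0$. By (2.5),
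$$\kappa\le n_{j+1}/n_j\le\kappa^{-1}. \tag{4.9}$$
Take $a=4\log(1/\kappa)$, and fix $K$ such that Corollary 4.4 applies to both measures.

*The reversed chain.* For $z,z'\in G_K$, define
$$\rho_i(z')=\int\nu_i(dz)\,\alpha(z,z'),\qquad T(z,z')=e^\lambda\sum_{k\ge0}\int(e^\lambda R)^k(z,dz'')\,\alpha(z'',z'),$$
and let $\rho=(\rho_1+\rho_2)/2$. By (4.8), $\rho_i(z')=\int_{G_K}\rho_i(z)T(z,z')\,dz$ for every $z'\in G_K$. By (3.1),
$$\alpha(z,z')\le T(z,z')\le C\kappa^{4|x-x'|}. \tag{4.10}$$
We also have
$$c\,n_j\le\rho\le C\,n_j\qquad\text{on }\Delta_j. \tag{4.11}$$
The lower bound follows from Lemma 2.1(3). For the upper bound, use $\rho(z')\le K\nu(|x-x'|\le K,\ |v|\le K)$, the estimate $\nu(\Delta_i)\le Cn_i$ from (2.6), and (4.9). The strip $x<1/K$ affects only finitely many $j$ and is absorbed in the constant.

Let $(\zeta_n)$ be the Markov chain on $G_K$ with transition density
$$q(z,z')=\rho(z')\,T(z',z)/\rho(z).$$
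The function $f=\rho_1/\rho$ is bounded and harmonic for this chain.

*The bottleneck estimate.* Start the chain in $\{x\le j-1\}$, and let $\sigma$ be its first entrance time into $\{x>j-1\}$. From any point of $\Delta_{j-k}$, where $1\le k<j$, the bounds (2.5) and (4.9)–(4.11) give two estimates:

- the chain visits $B_{j-k+1},\dots,B_j$ in its next $k$ steps with probability at least $c\kappa^{2k}$;
- the chain enters $\{x>j-1\}$ in its next step with probability at most $C\kappa^{3k}$.

In the first estimate the factors $\rho$ telescope, and only the first step involves $c_K$. That estimate also shows that $\sigma<\infty$ almost surely.

Put $u_k=\sum_n\mathbb P(n<\sigma,\ \zeta_n\in\Delta_{j-k})$. For fixed $k$ the events $\{\sigma=n+k\}$ are disjoint, so $\mathbb P(\zeta_\sigma\in B_j)\ge c\kappa^{2k}u_k$. Therefore
$$1=\mathbb P(\sigma<\infty)\le C\sum_k\kappa^{3k}u_k\le C\,\mathbb P(\zeta_\sigma\in B_j),$$
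uniformly in $j$ and in the starting point.

*Conclusion.* We have $q\ge c$ on $B_j\times B_j$. By optional stopping, every bounded nonnegative harmonic function $\tilde f$ therefore satisfies $\tilde f(z)\ge c\,m_j(\tilde f)$ whenever $x\le j-1$. Apply this to $f-\inf f$ at $z$ and to $\sup f-f$ at $z'$, with the same large $j$. Adding gives
$$\big(f(z)-\inf f\big)+\big(\sup f-f(z')\big)\ge c\,(\sup f-\inf f).$$
The left side can be made arbitrarily small, so $f$ is constant. By (4.8), $\nu_1$ is a multiple of $\nu$. Hence $\nu_1=\nu=\nu_2$. ∎

### 4.3. The Yaglom limit

**Lemma 4.6.** Let $\lambda>0$. Let $\mu_n$ be probability measures on $D$ with tight velocity marginals, such that $\|e^\lambda\mu_nP-\mu_n\|\to0$. Then a $\lambda$-invariant probability measure exists, and $\mu_n$ converges to it in total variation.

**Proof.** For each $k$ we have $\mu_nP^k\mathbf 1\to e^{-\lambda k}$. By (2.1) and (2.2), $P^k\mathbf 1(z)\to1$ as $x\to\infty$, uniformly for bounded $v$. Hence
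$$\lim_{r\to\infty}\limsup_n\mu_n(x>r)\le e^{-\lambda k}$$
for every $k$, and this limit is zero. Lemma 2.1(2) gives $\limsup_n\mu_n(x<\delta)\le C\delta^{1/2}$. So $(\mu_n)$ is tight on $D$.

The densities of $e^\lambda\mu_nP$ are then tight, and they are uniformly integrable by Lemma 2.1(2). By the Dunford–Pettis theorem, every subsequence has a further subsequence along which $\mu_n(f)\to\nu(f)$ for all bounded measurable $f$, for some probability measure $\nu$. This $\nu$ is $\lambda$-invariant.

Along the same subsequence, truncating $p$ shows that
$$\liminf_n\int\mu_n(dz)\,p(z,z')\ge\int\nu(dz)\,p(z,z')\qquad\text{for all }z'.$$
The total masses converge, so $\|\mu_nP-\nu P\|\to0$ by Scheffé's argument. Hence $\|\mu_n-\nu\|\to0$ along the subsequence. By Proposition 4.5, the whole sequence converges. ∎

We can now state the main result.

**Theorem 4.7.** Let $F$ be bounded and Lipschitz, and suppose that (S) holds. Then $0<\lambda_*<\infty$, and the following hold.

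1. For each $\lambda\in(0,\lambda_*]$ there is exactly one QSD $\nu_\lambda$ with rate $\lambda$. There are no other QSDs.
2. For every $z\in D$,
$$\big\|\mathbb P_z(Z_t\in\cdot\mid\tau>t)-\nu_{\lambda_*}\big\|\to0\qquad(t\to\infty).$$
The same holds for every initial law $\mu$ with $\int e^{2M|v|+U(x)/2}\,d\mu<\infty$.
3. Let $\int e^{b|v|}\,d\mu<\infty$ for some $b>0$, and let $\lambda\in(0,\lambda_*]$. Then $\mathbb P_\mu(Z_t\in\cdot\mid\tau>t)\to\nu_\lambda$ in total variation if and only if
$$\lim_{t\to\infty}-\frac1t\log\mathbb P_\mu(\tau>t)=\lambda. \tag{4.12}$$

**Proof.** Proposition 4.2 gives $\lambda_*>0$. If $\nu$ is $\lambda$-invariant, then so is $\nu P_t/\nu P_t\mathbf 1$. By Proposition 4.5, $\nu$ is therefore a QSD with rate $\lambda$, and it is the only one. Every rate lies in $(0,\lambda_*]$ by (4.2).

*Convergence.* Suppose that $\mu$ has an exponential velocity moment and satisfies (4.12) with $\lambda>0$. Take $a=b/2$, and put $s_n=\mu P^n\mathbf 1$ and $\mu_n=\mu P^n/s_n$. Lemma 3.2 gives $\|e^\lambda\mu_nP-\mu_n\|\to0$. In particular $s_{n+1}/s_n\to e^{-\lambda}$, so $\eta:=\inf_ns_{n+1}/s_n>0$.

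Choose $K$ with $\|R\|_a\le\eta/2$. Decomposing at the last factor $A$,
$$\mu P^n=\mu R^n+\sum_{k<n}\mu P^{n-k-1}AR^k. \tag{4.13}$$
Since $Aw$ is bounded, this gives $\mu_n(w)\le2^{-n}\mu(w)+C\sum_k2^{-k}$. So the velocities are tight. By Lemma 4.6, $\nu_\lambda$ exists and $\|\mu_n-\nu_\lambda\|\to0$.

For $0\le u\le1$ we have $\|\mu_nP_u-e^{-\lambda u}\nu_\lambda\|\le\|\mu_n-\nu_\lambda\|$, which extends the convergence to real times.

Conversely, convergence to $\nu_\lambda$ implies $s_{n+1}/s_n=\mu_nP\mathbf 1\to e^{-\lambda}$, and hence (4.12). This proves (3).

Under (S) the potential is bounded below, so the initial laws in (2) have an exponential velocity moment. By (4.2) and (4.4), they satisfy (4.12) with $\lambda=\lambda_*$. This proves (2), including the existence of $\nu_{\lambda_*}$.

*Existence for $0<\lambda<\lambda_*$.* Let
$$\Theta_j=\sum_{n\ge0}e^{\lambda n}\delta_{(j,0)}P^n.$$
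Its mass is finite by (4.4). The mass tends to infinity with $j$, since $P^n\mathbf 1(j,0)\to1$ for each $n$. Also $e^\lambda\Theta_jP-\Theta_j=-\delta_{(j,0)}$.

Take $a=1$ and choose $K$ with $e^\lambda\|R\|_a\le\frac12$. By (4.13),
$$\Theta_j=\big(\delta_{(j,0)}+e^\lambda\Theta_jA\big)\sum_{k\ge0}(e^\lambda R)^k,$$
so $\Theta_j(w)\le C\,\Theta_j(D)$. Lemma 4.6, applied to $\Theta_j/\Theta_j(D)$, produces $\nu_\lambda$. This proves (1). ∎

**Theorem 4.8.** Let $F$ be bounded and Lipschitz, and suppose that (S) fails. Then there is no QSD. Moreover, for every $z\in D$ and every bounded $\Gamma\subset D$,
$$\mathbb P_z(Z_t\in\Gamma\mid\tau>t)\to0.$$
In particular, there is no Yaglom limit from any point.

**Proof.** A QSD $\nu$ would have a rate $\lambda>0$. Then $\mathbb E_ze^{\lambda\tau/2}<\infty$ for $\nu$-almost every $z$, contrary to Proposition 4.2.

By the same proposition and (4.6), either $\lambda_*=0$ or $\mathbb P_z(\tau=\infty)>0$ for every $z$. In both cases $\mathbb P_z(\tau>n)=e^{o(n)}$, using (4.2) in the first. Lemma 3.2 with $\lambda=0$, together with monotonicity in $t$, gives
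$$\mathbb P_z(\tau\le t+1\mid\tau>t)\to0.$$
By Lemma 2.1(4), the left side is at least $c\,\mathbb P_z(Z_t\in\Gamma\mid\tau>t)$. ∎

**Remark 4.9.** Condition (S) says that $\limsup_{L\to\infty}\sup_{x\ge0}L^{-1}\int_x^{x+L}F<0$. It is unchanged by rescaling, so the existence of the Yaglom limit does not depend on the mass, friction or temperature. It plays the role that Muckenhoupt's condition [15] plays for one-dimensional diffusions.

**Example 1 (continued).** Let $h$ be given by (2.8). The measure with density $h(x,-v)e^{-v^2/2-g(x+v)/2}$ is finite and nonzero. By (2.7), Lemma 2.1(1) for $F\equiv0$, and $P_t^0h=h$, the operator $P_t$ multiplies this measure by $e^{-g^2t/4}$. Theorem 4.7 therefore identifies the Yaglom limit as
$$\nu_{\lambda_*}(dx\,dv)\ \propto\ \big(x-v-\mathbb E^0_{(x,-v)}V_\tau\big)\exp\Big(-\frac{v^2}2-\frac{g(x+v)}2\Big)\,dx\,dv.$$

This example also shows that Theorem 4.7(3) needs some hypothesis on the velocity. Let $E$ be exponential with rate $\lambda<g^2/4$, and take $Z_0=(e^{2E}-e^E,-e^{2E})$. By (2.1),
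$$X_t=e^{2E-t}-e^E+\int_0^tN_s\,ds,\qquad V_t=-e^{2E-t}+N_t.$$
The integral is Gaussian and independent of $E$, with mean $-gt+O(1)$ and variance $2t+O(1)$.

On $\{E\le t\}$, survival requires this integral to be positive, which has probability $e^{-g^2t/4+o(t)}$. Given $E\ge t+1$, survival has probability tending to one. Hence (4.12) holds. However, given survival, $E>t$ with probability tending to one, so $V_t\to-\infty$ in conditional probability.

## 5. Examples with a non-constant force

**Example 2 (tilted periodic potential).** Let $F$ be Lipschitz and periodic. Then (S) holds exactly when $F$ has negative mean. In that case the Yaglom limit exists, however high the barriers between successive wells are. When the mean is zero or positive, the conditioned process escapes to infinity. The same conclusions hold for Lipschitz almost periodic forces, since their averages over long intervals converge uniformly.

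**Example 3 (weak confinement).** Let $F(x)=-(1+x)^{-1/2}$ for $x\ge0$. The force points towards the wall everywhere and $\pi(D)<\infty$, but (S) fails. There is no QSD and no Yaglom limit.

**Example 4 (disordered force).** Let the values $F(j)$, $j\in\mathbb Z$, be independent copies of a bounded random variable $\chi$, and interpolate linearly. If $\operatorname{ess\,sup}\chi<0$, then (S) holds almost surely. Otherwise, for every $\varepsilon>0$ there are almost surely arbitrarily long intervals on which $F>-\varepsilon$, and (S) fails. So for almost every realisation of the force, the Yaglom limit exists if and only if $\operatorname{ess\,sup}\chi<0$. In contrast with Example 2, a negative mean is not enough.
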